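\documentstyle[aps]{revtex}
\begin{document}
\draft
\title{Off-diagonal long-range order at positive temperature in an
integrable electron model with $so(5)$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We study a two-orbital model of correlated electrons which has an exact
$so(5)$ symmetry on every lattice and is solvable by the Bethe ansatz in
one dimension. An $\eta$-pairing subalgebra of $so(5)$ yields ground states
with off-diagonal long-range order. We prove that in three or more
dimensions this order persists at all sufficiently low temperatures, with
nearly its ground state value. On a line of couplings, singlet pairing
coexists with antiferromagnetism. The proof applies to every graded
permutation model whose lowest on-site level is degenerate and bosonic,
including the attractive Essler--Korepin--Schoutens model and all $SU(q)$
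permutation ferromagnets.
\end{abstract}
\vspace{0.35cm}

Exactly solvable models of correlated electrons are among the few settings
in which superconductivity can be established without approximation. The
usual criterion is off-diagonal long-range order (ODLRO). Yang used $\eta$
pairing to construct excited states of the Hubbard model with this property
\cite{yang}. Essler, Korepin and Schoutens then found an integrable model,
built on the superalgebra $gl(2|2)$, in which such states are the ground
states for attractive coupling \cite{eks}. Similar ground states are now
known in wide classes of extended Hubbard models \cite{dbks}, and the chains
with spin and $\eta$-pairing symmetry that arise from $R$-matrices of
difference form have been classified \cite{dl}.

Following Zhang's proposal that $so(5)$ relates antiferromagnetism to
superconductivity \cite{zhang}, Foerster, Links and Roditi derived an
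integrable electron chain from an $so(5)$ invariant $R$-matrix and showed
that it has $\eta$-paired ground states with ODLRO \cite{flr}. That result
concerns zero temperature, and the symmetry drops to $so(4)$ when the chain
is closed. In fact a single orbital carries no nontrivial action of $so(5)$
that preserves fermion parity, since each parity sector has dimension two.
Scalapino, Zhang and Hanke showed that two orbitals suffice \cite{szh}. The
exact ground states found for their ladders in \cite{szh,fs} have
short-range correlations.

Order at positive temperature is much harder to establish. Koma obtained it
by reflection positivity for a model with $\pi$ flux and strong pair hopping
\cite{koma}, and a recent proof for the strongly coupled Hubbard model
reaches positive temperature in four or more dimensions \cite{neel}. The
integrable models above are ferromagnets in the pair variable, where
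reflection positivity is not available. The closest work is OpenAI's proof
of spontaneous magnetization in the Heisenberg ferromagnet \cite{oai}, in
which every cycle of a random permutation has weight 2, and Klippel's
adaptation to weight 1 \cite{kl}. Both use negative correlation inequalities
established for these two weights. Electron models require other weights,
which moreover depend on the length of the cycle.

Here we give a model with the properties obtained in \cite{flr}, namely
integrability and $\eta$-paired ground states generated by $so(5)$, in which
the symmetry is exact on every lattice. Our main result is that its ODLRO
survives at positive temperature in dimension $D\geq3$. As far as we know,
this has not been shown for any electron model constructed from an
$R$-matrix. The overall strategy, which consists of pinning cycles, testing
sparse sets, conditioning on the unpinned cycles and inducting downward on
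the number of pins, is that of \cite{oai}. We replace negative correlation
by a comparison of pins of different types, and supply a connectivity
argument that works when most world lines have been conditioned upon. This
allows arbitrary cycle weights in an interval $[1,\Theta]$.

Each site $x$ carries two orbitals $c_{x\sigma},d_{x\sigma}$, which may be
viewed as a rung of a ladder or bilayer. We take
\begin{equation}
H=\sum_{\langle xy\rangle}(1-\Pi_{xy})+\sum_x h_x,\qquad
h=U(n^c-n^d)^2+W|\Omega\rangle\langle\Omega| ,
\label{ham}
\end{equation}
with $U>0$ and $W\geq0$. Here $n^c,n^d$ count the electrons in the two
orbitals, and
$$
\Pi_{xy}=\prod_{f=c,d}\ \prod_{\sigma=\uparrow,\downarrow}
\left[1-(f^\dagger_{x\sigma}-f^\dagger_{y\sigma})(f_{x\sigma}-f_{y\sigma})\right],
\qquad
\Delta^\dagger=\frac{c^\dagger_\uparrow d^\dagger_\downarrow
-c^\dagger_\downarrow d^\dagger_\uparrow}{\sqrt2},\qquad
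|\Omega\rangle=\Delta^\dagger|0\rangle .
$$
The graded permutation $\Pi_{xy}$ contains correlated hopping, pair hopping,
exchange and density terms. The coupling $U$ penalizes charge imbalance on a
rung, and $W$ is the energy of the rung singlet.

On a ring of $L$ sites the model is integrable. The matrix $R(u)=u+\Pi$
solves the graded Yang--Baxter equation, so the transfer matrices
$t(u)={\rm str}_0\,R_{0L}(u)\cdots R_{01}(u)$ commute, and
$t(0)^{-1}t'(0)=\sum_x\Pi_{x,x+1}$. Since $R$ is $gl(8|8)$ invariant,
$\sum_xh_x$ commutes with $t(u)$ and acts as a set of chemical potentials,
as in Wang's spin ladder \cite{wang}. Choose an eigenbasis of $h$ with
energies $E_a$ and parities $[a]\in\{0,1\}$, where $[1]=0$. The standard
nested Bethe ansatz \cite{suth}, which is not needed in the proofs below,
gives
\begin{eqnarray}
E&=&\sum_j\frac1{(u^1_j)^2+1/4}+\sum_{a=1}^{16}E_aN_a,\nonumber\\
\left(\frac{u^a_j+i/2}{u^a_j-i/2}\right)^{L\delta_{a1}}&=&
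\prod_{(a',k)\neq(a,j)}
\frac{u^a_j-u^{a'}_k+iC_{aa'}/2}{u^a_j-u^{a'}_k-iC_{aa'}/2},
\qquad a=1,\dots,15 .
\label{bae}
\end{eqnarray}
Here $N_a$ counts the sites in state $a$, and the nonzero entries of the
Cartan matrix are $C_{aa}=(-1)^{[a]}+(-1)^{[a+1]}$ and
$C_{a,a+1}=C_{a+1,a}=-(-1)^{[a+1]}$.

We use the realization of $so(5)$ from \cite{szh}. Its generators are the
spin $\vec S^c+\vec S^d$, the charge $(n^c+n^d-2)/2$, the triplet pair
operators
\begin{equation}
\eta^\dagger=c^\dagger_\uparrow d^\dagger_\uparrow,\qquad
c^\dagger_\uparrow d^\dagger_\downarrow+c^\dagger_\downarrow d^\dagger_\uparrow,
\qquad c^\dagger_\downarrow d^\dagger_\downarrow ,
\label{gen}
\end{equation}
and their adjoints. The singlet pair operators $\Delta,\Delta^\dagger$ and
the N\'eel vector $\vec N=\vec S^c-\vec S^d$ form Zhang's five-component
order parameter. The generators are even, commute with $n^c-n^d$ and
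annihilate $|\Omega\rangle$. Their sums over the sites therefore commute
with $H$ on any lattice. The kernel of $h$ is the vector multiplet, spanned
by the empty rung, the spin triplet and the full rung. For $W=0$ it also
contains $|\Omega\rangle$.

Clearly $H\geq0$ and $H|0\rangle=0$. Hence
$(\sum_x\eta_x^\dagger)^{\cal N}|0\rangle$ is a ground state on any lattice
of $L$ sites. It is the uniform superposition of all placements of
${\cal N}$ pairs, so for $x\neq y$
\begin{equation}
\langle\eta^\dagger_x\eta_y\rangle=\frac{{\cal N}(L-{\cal N})}{L(L-1)}
\longrightarrow\nu(1-\nu),\qquad {\cal N}/L\to\nu .
\label{gs}
\end{equation}
This is the same value as in \cite{flr}.

We state the main result in a general form. Consider
$H=\sum(1-\Pi_{xy})+\sum h_x$ on ${\bf Z}^D$, $D\geq3$, with any graded site
space of finite dimension $\Theta$. Suppose that $h\geq0$ preserves parity,
and that its kernel has dimension at least two and consists of even states.
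{\it For every $0<\varepsilon<1$ there is a finite $\beta_0$ such that, for
all $\beta\geq\beta_0$ and every unit vector $\phi\in\ker h$, the
Hamiltonian $H$ has a translation invariant equilibrium (KMS) state $\omega$
at inverse temperature $\beta$ with}
\begin{equation}
\omega\left(|\phi\rangle\langle\phi|_x\right)\geq1-\varepsilon .
\label{main}
\end{equation}

By (\ref{main}), the reduced state of any two sites is within
$2\sqrt{2\varepsilon}$ of $\phi\otimes\phi$ in trace norm. Thus the following
hold for all $x\neq y$ and $0<\nu<1$, with errors $O(\sqrt\varepsilon)$ that
are uniform in the distance.
\begin{itemize}
\item[--] For (\ref{ham}) with any $U>0$ and $W\geq0$, the choice
$\phi=(\sqrt{1-\nu}+\sqrt\nu\,\eta^\dagger)|0\rangle$ gives
\begin{equation}
\omega(\eta^\dagger_x\eta_y)=\nu(1-\nu)+O(\sqrt\varepsilon).
\label{odlro}
\end{equation}
\item[--] For $W=0$, the choice
$\phi=(\sqrt{1-\nu}+\sqrt\nu\,c^\dagger_\uparrow d^\dagger_\downarrow)|0\rangle$
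gives both singlet pairing and antiferromagnetic order,
\begin{equation}
\omega(\Delta^\dagger_x\Delta_y)=\frac12\nu(1-\nu)+O(\sqrt\varepsilon),
\qquad \omega(N^z_xN^z_y)=\nu^2+O(\sqrt\varepsilon).
\label{coex}
\end{equation}
\item[--] One orbital with $h=U(n_\uparrow-n_\downarrow)^2$ is the attractive
model of \cite{eks}. It satisfies (\ref{odlro}) for every $U>0$, with
$\eta^\dagger=c^\dagger_\uparrow c^\dagger_\downarrow$.
\end{itemize}
Averaging $\omega$ over the gauge group leaves these correlations unchanged,
so they also occur in gauge invariant equilibrium states. With $q$ even
states and $h=0$, (\ref{main}) gives spontaneous symmetry breaking in the
$SU(q)$ ferromagnet for every $q\geq2$.

To prove (\ref{main}) we first pass to world lines. Let $\Lambda$ be a cube
with free boundaries, and let time run over a circle of circumference
$\lfloor\beta\rfloor$. On every bond place two independent Poisson processes
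of rate $\beta/\lfloor\beta\rfloor\in[1,2]$. Their points are {\it links},
which are {\it on} for the first process and {\it off} for the second. World
lines move forward in time, cross the on links and ignore the off links. They
close into cycles $\gamma$ with winding numbers $|\gamma|$. Since
$\sum_xh_x$ commutes with every $\Pi_{xy}$, T\'oth's expansion \cite{toth}
gives
\begin{equation}
{\rm Tr}\,e^{-\beta H}={\bf E}\prod_\gamma\theta_{|\gamma|},\qquad
\theta_k=\sum_a(-1)^{[a](k-1)}e^{-\beta kE_a}.
\label{loop}
\end{equation}
Indeed, only basis states that are constant on cycles contribute to the
trace, and a cyclic permutation of $k$ odd states has sign $(-1)^{k-1}$. Our
assumptions on $h$ imply $1\leq\theta_k\leq\Theta$ for all $k$ once $\beta$
is large. No other property of the weights enters the estimates below.

Put $b=16\Theta^2/\varepsilon$. The letters $C$ and $\alpha$ denote positive
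constants depending only on $D$ and $b$, and $\ell\geq4$ is an integer, fixed
later, depending only on $D$. We take an integer $r$ sufficiently large in
terms of $D$ and $b$, set
\begin{equation}
v=r^2,\quad m=v^{D+1},\quad \tau=2^{-D}/m,\quad
w=\lceil\exp r^{3/2}\rceil,\quad n=4vw^2,\quad p=w^{4D+8},
\label{scales}
\end{equation}
and assume $\beta\geq(p+2)w$. Every fixed power of $w$ is then negligible
against $e^{\alpha r^2}$.

Let $\Lambda$ have side $n\ell^K$ with $K$ even. Divide it into {\it cells}
of side $r$, {\it tiles} of side $4v$, and $k$-{\it blocks} of side
$n\ell^k$ for $0\leq k\leq K$. The 0-blocks are called {\it boxes}.
Distances are in the maximum norm, and $X(\rho)$ is the set of sites within
distance $\rho$ of $X$. The multiples of $\tau$ are {\it grid times}, and
they divide time into {\it slots}. A {\it round} is the interval between two
consecutive integers, and a {\it window} consists of $w$ consecutive rounds.
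A grid point is a site together with a grid time.

A set of grid points is {\it thin} if it is contained in a union
$\bigcup_i{\cal C}_i\times\{t_i\}$ of the following kind. The cells
${\cal C}_i$ are at mutual distances at least $n$, the times $t_i$ lie in one
window, and no $k$-block contains more than $5^D2^k$ of the cells. Subsets of
thin sets are thin.

Now let $T$ be a set of grid points, called {\it pins}, each carrying a label
called its {\it type}. We always require $T$ to contain the set $T_0$ of all
grid points over one fixed $(K/2)$-block $X_0$. The pins cut the cycles that
meet them into {\it strands}. A strand is {\it matched} if the pins at its
two ends have the same type. Define
\begin{equation}
Z(T)={\bf E}\Bigl[\,b^{\#{\rm matched\ strands}}
\prod_{\gamma\cap T=\emptyset}\theta_{|\gamma|}\Bigr],
\label{pinned}
\end{equation}
and let ${\bf P}_T$ be the corresponding probability measure. Writing
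$b=1+(b-1)$ as in \cite{es}, we declare each matched strand {\it free} with
probability $1/b$, independently, and every unmatched strand free. In the
joint law a free strand has weight one, whatever the types at its ends. A
grid point is free if the world line arriving there belongs to a free strand.

We shall show that every $T$ satisfies
\begin{equation}
{\bf P}_T(\mbox{no point of $A$ is free})\leq2e^{-|A|/8b}
\qquad\mbox{for all thin }A .
\label{hyp}
\end{equation}
The central estimate is the following. If $T$ satisfies (\ref{hyp}), and the
pins of one type form a thin set $A$ disjoint from $T_0$, then
\begin{equation}
{\bf E}_T(\mbox{number of strands from $A$ to $A$})\leq|A|/4 .
\label{key}
\end{equation}
Let us first see that this implies (\ref{hyp}) and (\ref{main}).

We use downward induction on $|T|$. Let $A$ be nonempty, thin and disjoint
from $T$, and let $T+A$ be the pin set in which the points of $A$ receive one
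new type. By induction (\ref{hyp}) holds for $T+A$, and hence so does
(\ref{key}). A strand has two ends, so there is a point $z\in A$ such that,
with probability at least $1/2$, the strands arriving at and leaving $z$ are
both unmatched. On this event removing the pin $z$ does not decrease the
weight. Therefore $Z(T+A)\leq2Z(T+(A\setminus\{z\}))$, and by iteration
$Z(T+A)\leq2^{|A|}Z(T)$.

On the other hand, let $J$ be the number of strands of $T$ that pass through
$A$. Adding the new pins removes at most $|A|$ factors $\theta$ and at most
$J$ factors $b$, and it creates exactly $|A|-J$ strands from $A$ to $A$. Thus
\begin{equation}
{\bf E}_T\,b^{|A|-2J}\leq\Theta^{|A|}\frac{Z(T+A)}{Z(T)}\leq(2\Theta)^{|A|}.
\label{moment}
\end{equation}
It follows that ${\bf P}_T(J\leq|A|/4)\leq2^{-|A|}$. Each strand is
independently free with probability at least $1/b$, so the left side of
(\ref{hyp}) is at most $2e^{-|A|/4b}$. For a general thin set $A$ we apply
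this to $A\setminus T$ if that set contains at least half of $A$. Otherwise
more than $|A|/2$ distinct strands arrive at $A$. In both cases (\ref{hyp})
follows. The second case also starts the induction, when every grid point is
a pin.

Taking $T=T_0$ and a single point in (\ref{moment}), we find that the point
lies on a cycle avoiding $T_0$ with probability at most
$2\Theta/b\leq\varepsilon$. Let $Y$ be the number of sites that at time zero
lie on cycles meeting $T_0$, so that
${\bf E}_{T_0}Y\geq(1-\varepsilon)|\Lambda|$. For $\lambda\geq0$ let
$Z_\lambda$ be the partition function of
$H-\lambda\sum_x|\phi\rangle\langle\phi|_x$. This field replaces $\theta_k$
by $\theta_k-1+e^{\beta\lambda k}$, which is at least as large as both
$\theta_k$ and $e^{\beta\lambda k}$. By Jensen's inequality,
$$
Z_\lambda\geq b^{-|T_0|}Z(T_0)\,{\bf E}_{T_0}e^{\beta\lambda Y}
\geq(b\Theta)^{-|T_0|}Z_0\,e^{\beta\lambda(1-\varepsilon)|\Lambda|}.
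$$

As $K\to\infty$ we have $|T_0|=O(|\Lambda|^{1/2})$. The pressure, which does
not depend on the boundary conditions, therefore increases by at least
$(1-\varepsilon)\lambda$ when the field is applied. By convexity, every limit
of the Gibbs states on periodic cubes at $\lambda>0$ satisfies (\ref{main}).
A limit point of these states as $\lambda\downarrow0$ is translation
invariant and still satisfies (\ref{main}). It is a KMS state for $H$, since
the KMS condition passes to limits when the dynamics converge \cite{br}.

It remains to prove (\ref{key}), and we fix $T$ and $A$ as in that statement.
Cut the time circle of every site at all links and pins into {\it segments}.
A segment is free if it belongs to a free strand, and a link is {\it open} if
the four segments meeting there are free. Condition on the positions of the
links, on the set of free segments, and on the states of the links that are
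not open. Since free strands have weight one, the states of the open links
are then uniformly distributed, subject only to the free segments forming no
cycle that avoids $T$.

Let $g(s)$ be the conditional probability that the strand containing the free
segment $s$ ends in $A$, and put $g=0$ on the other segments. If $z^+$ is the
segment leaving the pin $z$, then (\ref{key}) is equivalent to
\begin{equation}
{\bf E}_T\sum_{z\in A}g(z^+)\leq|A|/4b ,
\label{key2}
\end{equation}
because a matched strand is free with probability $1/b$.

If $s_1,s_2$ enter an open link and $s_1',s_2'$ leave it, then
\begin{equation}
g(s_1)=g(s_2)=\frac12\left[g(s_1')+g(s_2')\right].
\label{harm}
\end{equation}
The incoming and outgoing pairs lie on the same strands, so their sums agree.
When exactly one of these strands ends in $A$ they are distinct, and
switching the link exchanges their continuations without creating a cycle.
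This involution gives $g(s_1)=g(s_2)$. At all other links $g$ is constant
along the free strand. On a free segment arriving at a pin, $g$ equals 1 if
the pin is in $A$ and 0 otherwise.

Summing $g^2$ over the free segments, once by their starting points and once
by their end points, we obtain
$$
\frac12\sum_{\rm open\ links}\left[g(s_1')-g(s_2')\right]^2
+\sum_{z\in T}g(z^+)^2\leq|A| .
$$
Form a graph $\Gamma$ whose vertices are the free segments and one extra
vertex, on which $g=0$. Join two free segments whenever they meet at a link,
and join a free segment to the extra vertex at each pin where it starts or
ends. The last inequality and (\ref{harm}) give the energy bound
\begin{equation}
\sum_{{\rm edges\ of\ }\Gamma}(\nabla g)^2\leq5|A| .
\label{energy}
\end{equation}
For a given window, ${\cal E}(X)$ denotes the part of this sum that comes
from links and pins in the region $X$ during the window. The bound
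(\ref{energy}) does not grow with $\beta$, so some windows have very little
energy. To use this we must show that the free segments are well connected,
although they may be a small minority.

A {\it patch} is a cube of side $8v$ made of tiles, truncated if necessary at
the boundary of $\Lambda$. Any set of diameter less than $4v$ lies in a
patch. The patches form $2^D$ partitions of $\Lambda$, which we assign to the
slots in rotation, so that each patch has $m$ slots in every round. A patch
is {\it idle} in one of its slots if no link joins it to its complement and
the on links inside it compose to the identity. Deleting the links inside all
idle patches leaves the {\it skeleton}.

The skeleton determines which patches are idle, the positions of all world
lines at grid times, and the weight in (\ref{pinned}). Given the skeleton and
the free strands, labelled by their initial pins, the contents of the idle
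patches are therefore independent Poisson configurations conditioned to
compose to the identity. Two world lines that enter an idle patch
$j\leq2Dr$ lattice steps apart then meet at a link with probability at least
\begin{equation}
\delta=e^{-Cr\log r}.
\label{delta}
\end{equation}
For this it suffices that $j-1$ on links bring the first line next to the
second, that an off link joins them, and that the on links recur in reverse
order. The patch contains exactly this sequence with probability at least
$e^{-C}\tau^{2j-1}/(2j-1)!$.

Fix a window. We consider two properties of a box $B$.
\begin{itemize}
\item[--] $B$ is {\it regular} if, in each round, no $v$ links at increasing
times form a lattice walk starting in $B(2n)$, and every patch meeting
$B(2n)$ is touched by fewer than $m$ links.
\item[--] $B$ is {\it populated} if every cell in $B(2n)$ contains a free
point at every grid time of the window.
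\end{itemize}
If $B$ is regular, it is also regular for the skeleton. World lines near $B$
then move less than $v$ per round, and every patch in $B(2n)$ has an idle
slot in each round.

Suppose that $B$ is populated, and regular for the skeleton. A {\it line} is
a maximal piece of a free strand within the window. It is {\it long} if it
lasts for the whole window. Otherwise it is {\it short}, and starts or ends
at a pin. In round $j=1,\dots,w$ we inspect every patch contained in
$B(n+16v(w-j))$ during its first idle slot, and call the lines in it
{\it seen}. By the bound on the speed, seen lines stay in $B(2n)$, and a long
line seen in round $j+1$ is also seen in round $j$.

We group the lines into classes. Initially the short lines form one class and
each long line forms its own. After each round we merge the classes of any
two lines that met at a link during an inspection. A round is {\it split} if
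the lines seen in it belong to more than one class. The following argument is
in the spirit of the sprinkling method of Benjamini and Tassion \cite{bt}.

In a split round let ${\cal K}$ be a seen class containing only long lines.
We claim that some inspected patch contains a line in ${\cal K}$ and a line
outside ${\cal K}$ in the same cell or in adjacent cells. Suppose not. Since
every cell holds a line, an inspected patch with one line of ${\cal K}$ then
contains only lines of ${\cal K}$. If a second inspected patch shares a tile
with it, a line in a central cell of that tile is long and remains in the
tile throughout the round. So the second patch also contains a line of
${\cal K}$. The inspected patches are connected through shared tiles, and
hence the round is not split, a contradiction.

By (\ref{delta}), ${\cal K}$ therefore merges with another seen class with
conditional probability at least $\delta$. Let $\chi_j$ be the number of seen
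classes in round $j$ that contain only long lines. Then
$\chi_{j+1}\leq\chi_j$ and $\chi_1\leq(5n)^D$. In a split round
$\chi_j\geq1$, and the conditional expectation of $\chi_{j+1}$ is at most
$(1-\delta/2)\chi_j$. Given the skeleton and the free strands, the
probability of at least $w/2$ split rounds is consequently at most
\begin{equation}
(5n)^D(1-\delta/2)^{w/2-1}\leq e^{-r^2}.
\label{split}
\end{equation}

We call $B$ {\it good} if it is regular, populated and has fewer than $w/2$
split rounds, and {\it bad} otherwise. In a good box all lines seen in
unsplit rounds end up in one class. To see this, take two such rounds and in
each a line seen in a patch inside $B$. If one of the two lines is long, it
is seen in both rounds. Otherwise both belong to the class of short lines.

Any two segments on the lines seen in unsplit rounds are thus joined by edges
of $\Gamma$ situated in $B(2n)$ during the window. Regularity bounds the
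number of such edges by $w^{2D+2}$. By the Cauchy--Schwarz inequality, the
values of $g$ on these segments lie in an interval of length
\begin{equation}
\sigma_B=w^{D+1}{\cal E}(B(2n))^{1/2}.
\label{osc}
\end{equation}
Fix one patch inside each box. For a good box $B$, pick in every round, by a
fixed rule, a free segment in this patch arriving at the end of its first
idle slot. Let $g_B$ be a median of the $w$ values of $g$ so obtained. Since
most rounds are unsplit, $g_B$ lies in the interval just described. So does
$g_{B'}$ for any adjacent good box $B'$, whose patch is also inspected for
$B$. Hence $|g_B-g_{B'}|\leq\sigma_B$.

We next show that bad boxes are rare on all scales. Take $q$ boxes at mutual
distances at least $10n$, with at most $2^k$ of them in any $k$-block. The
probability that all are bad for the same one of the three possible reasons
is at most $2e^{-\alpha r^2q}$, as we now check.
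\begin{itemize}
\item[--] Inserting a link splits off a cycle, absorbs one, reconnects two
strands or changes nothing. It multiplies the weight by at most $b^2$. By the
Mecke formula \cite{lp}, the expected number of ordered $j$-tuples of
distinct links in any set is at most $(4b^2)^j$ times its Lebesgue measure.
A failure of regularity is witnessed by $v$ links or by $m$ links, and
different boxes have disjoint witnesses. All $q$ boxes are therefore
irregular with probability at most
$[w^C(C^v/v!+(Cv^D)^m/m!)]^q$.
\item[--] If none of the boxes is populated, choose for each a cell and a
time with no free point. There are at most $w^{Cq}$ choices, and each gives a
thin set of $qr^D$ points. By (\ref{hyp}) the probability is at most
$2w^{Cq}e^{-qr^D/8b}$.
\item[--] The inspections for different boxes use disjoint patches, so the
conditional bounds (\ref{split}) multiply.
\end{itemize}

Call a $(k+1)$-block good if at most one of its $k$-blocks is bad. We count
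embedded binary trees in the usual way \cite{rath}. Choosing two bad
sub-blocks recursively, we find in a bad $k$-block a family of $2^k$ bad
boxes with at most $2^j$ in any $j$-block. There are at most
$\ell^{2D2^k}$ possible families. At least $2^k/(3\cdot11^D)$ members of the
family are bad for the same reason and have the same position modulo 11 in
the array of boxes, so they are at distances at least $10n$. Summing over the
at most $2^{2^k}$ subfamilies, we obtain for large $r$
\begin{equation}
{\bf P}_T(\mbox{a given $k$-block is bad})\leq e^{-\alpha r^22^k}.
\label{bad}
\end{equation}

For a good block $X$, let $g_X$ be the mean of the values on its $\ell^D$
sub-blocks, where a bad sub-block is given the value of a good neighbour in
$X$. Let $G(X)$ be the sum of $(g_B-g_{B'})^2$ over adjacent good boxes in a
region $X$. By (\ref{osc}), $G(X)\leq Cw^{2D+2}{\cal E}(X(2n))$.

If $X$ and $X'$ are adjacent good $k$-blocks with $k\geq1$, compare each
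sub-block of $X$ with its translate in $X'$ along the straight row between
them. The Cauchy--Schwarz inequality bounds $(g_X-g_{X'})^2$ by
$2\ell^{2-D}$ times the sum of squared differences over adjacent sub-blocks
of $X\cup X'$. At most $4D$ of these terms involve a bad sub-block. Each of
them compares two good sub-blocks in a $4\times\cdots\times4$ array, which
remains connected when two of its members are removed. At the cost of a
factor depending only on $D$, the sum may thus be restricted to good
sub-blocks. Induction on $k$ gives
$$
(g_X-g_{X'})^2\leq(C_D\ell^{2-D})^k\,G(X\cup X').
$$
Since $D\geq3$, we can fix $\ell$ so that $C_D\ell^{2-D}\leq1/4$. The good
sub-blocks of a good block are connected. Hence, for a good $k$-block $X'$
inside a good $(k+1)$-block $X$,
\begin{equation}
|g_{X'}-g_X|\leq Cw^{D+1}2^{-k}{\cal E}(X(2n))^{1/2}.
\label{parent}
\end{equation}
Moreover $g_{X_0}=0$ whenever $X_0$ is good, because all segments used to
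define it arrive at pins of $T_0$.

We can now prove (\ref{key2}). Consider the $p$ windows following the one
that contains $A$. These $p+1$ windows are disjoint since
$\beta\geq(p+2)w$. By (\ref{energy}), one of the $p$ later windows has
${\bf E}_T{\cal E}(\Lambda)\leq5|A|/p$. From now on ${\cal E}$ and goodness
refer to this window. For $z\in A$ let $F_z$ be the event that both of the
following hold.
\begin{itemize}
\item[--] In no round of the $p+1$ windows do $v$ links at increasing times
form a walk starting within distance $pn$ of $z$.
\item[--] All blocks that come within distance $pn$ of $z$, and all blocks
containing $X_0$, are good.
\end{itemize}
At each level there are at most $w^C$ such blocks. By (\ref{bad}) and the
above bound on walks, $F_z$ fails with probability at most
$w^Ce^{-\alpha r^2}$.

Suppose that $F_z$ holds and $g(z^+)>0$. Starting from $z^+$, follow free
segments forward in time, choosing at each open link an outgoing segment with
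the larger value of $g$. By (\ref{harm}), $g$ does not decrease along this
path, so the path cannot arrive at a pin outside $A$. It moves less than $v$
per round, and therefore cannot reach another cell of $A$ during the window
containing $A$. It thus crosses the chosen window, starting in some box $B$
within distance $pn$ of $z$. In every round of that window it passes through
an inspection for $B$. Taking an unsplit round, we conclude that
$g(z^+)\leq g_B+\sigma_B$.

Apply (\ref{parent}) from $B$ up to $\Lambda$, and then from $\Lambda$ down
to $X_0$. If $S_k(z)$ is the cube of radius $4p\ell^kn$ about $z$, we obtain
on $F_z$
\begin{equation}
g(z^+)\leq Cw^{D+1}\Bigl[\sum_{k=0}^K2^{-k}{\cal E}(S_k(z))^{1/2}
+2^{-K/2}{\cal E}(\Lambda)^{1/2}\Bigr].
\label{point}
\end{equation}
A cube of this radius is covered by $C$ blocks of level
$\min(K,k+\lceil\log_\ell p\rceil)$. Since $A$ is thin and $\ell\geq4$, a
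given site lies in $S_k(z)$ for at most $Cr^D2^kp^{1/2}$ points $z\in A$.
Hence
$$
{\bf E}_T\sum_{z\in A}{\cal E}(S_k(z))^{1/2}
\leq\left[C|A|r^D2^kp^{1/2}\,{\bf E}_T{\cal E}(\Lambda)\right]^{1/2}
\leq C|A|r^{D/2}2^{k/2}p^{-1/4}.
$$
Thinness also gives $|A|\leq Cr^D2^K$, so
$2^{-K/2}{\bf E}_T{\cal E}(\Lambda)^{1/2}\leq Cr^{D/2}p^{-1/2}$. Summing
(\ref{point}) over $z$, and using $g\leq1$ when $F_z$ fails, we arrive at
$$
\frac1{|A|}{\bf E}_T\sum_{z\in A}g(z^+)
\leq Cr^{D/2}w^{D+1}p^{-1/4}+w^Ce^{-\alpha r^2}
=\frac{Cr^{D/2}}{w}+w^Ce^{-\alpha r^2}.
$$
This is less than $1/4b$ for large $r$, uniformly in $K$, $T$, $A$ and
$\beta$. We have proved (\ref{key2}), and with it (\ref{main}).

To summarize, the model (\ref{ham}) is integrable in one dimension and has an
exact $so(5)$ symmetry. In three or more dimensions its $\eta$-pairing order
persists at positive temperature, and for $W=0$ it has equilibrium states
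with both of the orders that $so(5)$ was proposed to unify. The restriction
on the dimension is required by the Mermin--Wagner theorem \cite{mw}. The
order is established for infinite-volume equilibrium states, and the value of
$\beta_0$ given by the proof is very large. As in other permutation models,
the full symmetry is larger than $so(5)$. The one-orbital Hamiltonian of
\cite{flr} is not covered, because its world-line weights have both signs,
and its behaviour at positive temperature remains open.

\begin{references}
\bibitem{yang} C. N. Yang, Rev. Mod. Phys. {\bf 34}, 694 (1962); Phys. Rev.
Lett. {\bf 63}, 2144 (1989).
\bibitem{eks} F. H. L. Essler, V. E. Korepin and K. Schoutens, Phys. Rev.
Lett. {\bf 68}, 2960 (1992); {\bf 70}, 73 (1993).
\bibitem{dbks} J. de Boer, V. E. Korepin and A. Schadschneider, Phys. Rev.
Lett. {\bf 74}, 789 (1995); J. de Boer and A. Schadschneider,
cond-mat/9503122.
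\bibitem{dl} M. de Leeuw, A. Pribytok, A. L. Retore and P. Ryan,
arXiv:1911.01439.
\bibitem{zhang} S.-C. Zhang, Science {\bf 275}, 1089 (1997).
\bibitem{flr} A. Foerster, J. Links and I. Roditi, cond-mat/9809396.
\bibitem{szh} D. Scalapino, S.-C. Zhang and W. Hanke, Phys. Rev. B {\bf 58},
443 (1998).
\bibitem{fs} H. Frahm and M. Stahlsmeier, cond-mat/0009443.
\bibitem{koma} T. Koma, arXiv:2201.13135.
\bibitem{neel} {\it N\'eel order at strong coupling in the half-filled
Hubbard model}, arXiv:2612.23527. A partial particle-hole transformation
turns this order into pairing order in the attractive model.
\bibitem{oai} OpenAI, {\it Spontaneous magnetization in the quantum
Heisenberg ferromagnet}, preprint (24 September 2026),
github.com/openai/math.
\bibitem{kl} A. Klippel, arXiv:2612.42698.
\bibitem{wang} Y. Wang, Phys. Rev. B {\bf 60}, 9236 (1999).
\bibitem{suth} B. Sutherland, Phys. Rev. B {\bf 12}, 3795 (1975);
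P. P. Kulish, J. Sov. Math. {\bf 35}, 2648 (1986).
\bibitem{toth} B. T\'oth, Lett. Math. Phys. {\bf 28}, 75 (1993).
\bibitem{es} R. G. Edwards and A. D. Sokal, Phys. Rev. D {\bf 38}, 2009
(1988).
\bibitem{br} O. Bratteli and D. W. Robinson, {\it Operator Algebras and
Quantum Statistical Mechanics 2} (Springer, 1997), Proposition 5.3.25.
\bibitem{bt} I. Benjamini and V. Tassion, Ann. Inst. H. Poincar\'e Probab.
Statist. {\bf 53}, 997 (2017).
\bibitem{lp} G. Last and M. Penrose, {\it Lectures on the Poisson Process}
(Cambridge University Press, 2017), Theorem 4.4.
\bibitem{rath} B. R\'ath, Electron. Commun. Probab. {\bf 20}, no. 3 (2015).
\bibitem{mw} N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133
(1966).
\end{references}
\end{document}
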